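\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist{leftmargin=*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{openproblem}[theorem]{Open Problem}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Met}{\mathsf{Met}}
\newcommand{\CMet}{\mathsf{CMet}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\V}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}

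\begin{document}

\title[Monads of Quantitative Varieties]{Monads of Varieties and $\omega$-Varieties of Quantitative Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Varieties of quantitative algebras were claimed to correspond to strongly finitary monads on the category $\Met$ of metric spaces. This is now known to fail, and their monads have been described as the weighted colimits of strongly finitary ones. We give an intrinsic characterization, including an explicit test on finite spaces. We also characterize the monads of $\omega$-varieties, which solves a problem of Ad\'amek, Dost\'al and Velebil.

We prove that neither class of monads can be characterized by any property of the underlying endofunctor. In particular, Ad\'amek's question whether his ultrametric characterization of $\omega$-varieties extends to metric spaces has a negative answer.

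Finally, we determine all varieties whose monad is strongly finitary after a free binary operation is added. Every result is proved for complete metric spaces as well. As a byproduct we obtain a Birkhoff theorem for complete quantitative algebras.
\end{abstract}

\maketitle

\section{Introduction}

Mardare, Panangaden and Plotkin \cite{mpp16,mpp17} describe computational effects by \emph{quantitative algebras}: metric spaces with finitary operations that are nonexpanding for the maximum metric. An equation $M\vdash s=_\eps t$, where $M$ is a finite metric space of variables, requires the terms $s,t$ to have distance at most $\eps$ under all nonexpanding interpretations of $M$. Classes presented by such equations are the \emph{$\omega$-varieties}. If only discrete spaces $M$ are used, one speaks of \emph{varieties}. Each of these classes is determined by its free-algebra monad on the category $\Met$ of metric spaces, or $\CMet$ of complete ones. Which monads arise in this way?

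The main theorem of Ad\'amek, Dost\'al and Velebil \cite{adv} states that the monads of varieties are the strongly finitary ones. One direction is false \cite{a26,mgr}. The corrected theorem of Ad\'amek \cite{a26} says that they are the weighted colimits of strongly finitary monads in the category of finitary monads. To apply it to a given monad, one has to find a suitable diagram of other monads, or exclude all such diagrams. For $\omega$-varieties the question is left open in both \cite{adv} and \cite{a26}.

We answer it for every class of finite spaces $M$ containing the singleton and closed under finite coproducts, over $\Met$ and over $\CMet$ (Theorem~\ref{T:main}). In particular, an enriched monad on $\Met$ comes from an $\omega$-variety iff it preserves surjections and directed colimits of split monomorphisms, and its forgetful functor creates those quotients by congruences along which all finite subspaces lift. For varieties we also obtain a formula. Every monad $T$ defines, for a finite space $M$, explicit pseudometrics $p^1_M\geq p^2_M\geq\cdots$ on the free algebra over the set $|M|$. A finitary monad is strongly finitary iff each $TM$ is the quotient by $p^1_M$. It comes from a variety iff each $TM$ is the quotient by $\inf_k p^k_M$ (Theorem~\ref{T:var}).

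Unlike strong finitarity, these conditions use the multiplication of the monad. We prove that this cannot be avoided. There are two monads with the same endofunctor of which exactly one comes from a variety (Theorem~\ref{T:no1}), and the same holds for $\omega$-varieties (Theorem~\ref{T:no2}).

Lastly, we determine when the statement of \cite{adv} holds for a nontrivial variety extended by a free binary operation. This happens iff the variety is presented by ordinary equations and a bound on the diameter, and its classical free-algebra functor weakly preserves kernel pairs (Theorem~\ref{T:sf}). Thus quantitative groups, rings and lattices have strongly finitary monads, whereas a single ordinary equation can give a counterexample.

\medskip
\textbf{Related Work.}
Over ultrametric spaces, Ad\'amek \cite{a22} characterized the monads of $\omega$-varieties as the enriched monads preserving surjections and directed colimits of split monomorphisms. In \cite[Section~1]{a26} he asks whether this holds over $\Met$ or $\CMet$. It does not (Corollary~\ref{C:adamek}). For equations with infinite spaces of variables, characterizations using preservation of surjections appear in \cite{adv22,mgr,ros}.

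Our congruences are a concrete form of the subcongruences of \cite{a24}, where varieties over $\Met$ are characterized as abstract enriched categories. Condition~(b) of Theorem~\ref{T:var} is a monadic counterpart of that result. Creation of colimits is, of course, the idea of Beck's theorem; see \cite{am} for a version relative to a class of arities. The pseudometrics $p^k_M$ stratify the deduction rules of \cite{mpp16}.

Over $\Met$, Proposition~\ref{P:birk} is essentially the variety theorem of \cite{mpp17,mu}. Its version for $\CMet$ was asked for in \cite{adv,a26}. The distance $\ell$ in Lemma~\ref{L:suff} is a Wasserstein-type lifting, whose triangle inequality is usually derived from weak preservation of pullbacks \cite{bbkk}. Free-algebra functors weakly preserving kernel pairs were studied by Gumm and Freese \cite{gumm,gf}.

\section{Monads and Congruences}

\begin{assumption}
The symbol $\K$ stands for $\Met$ or $\CMet$, and a \emph{space} is an object of $\K$. Thus in $\CMet$ subspaces are closed. Metrics and pseudometrics may take the value $\infty$, and morphisms are nonexpanding maps. Products and hom-sets carry the supremum metric. Coproducts are disjoint unions with distance $\infty$ between the summands. Sets are regarded as discrete spaces (nonzero distances are $\infty$), and $i_X\colon|X|\to X$ is the identity map from the underlying set of $X$.

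All monads $T=(T,\mu,\eta)$ on $\K$ are \emph{enriched}: $d(Tf,Tg)\leq d(f,g)$. We write $U^T\colon\K^T\to\K$ for the forgetful functor of the Eilenberg--Moore category. \emph{Finitary} means preserving directed colimits.
\end{assumption}

\begin{notation}
A subset of a space is \emph{large} if it is the whole space (for $\Met$) or is dense (for $\CMet$). A \emph{cover} is a morphism with large image. The \emph{kernel} of a map $f$ from a set $S$ to a space is the pseudometric $d_f(x,y)=d(fx,fy)$.

For a pseudometric $p$ on $S$, the space $S/p$ is obtained by identifying points of distance $0$ and, for $\CMet$, completing. The \emph{quotient map} $q\colon S\to S/p$ has large image and kernel $p$.
\end{notation}

\begin{remark}\label{R:basic}
The following standard facts are used throughout.
\begin{enumerate}
\item If $e\colon S\to Y$ has large image and $f\colon S\to Z$ fulfils $d_f\leq d_e$, then $f=\bar f\cdot e$ for a unique morphism $\bar f$. In particular, $Y\cong S/d_e$. Finite powers of large subsets are large. A morphism that is isometric on a large subset is isometric.
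\item A cocone $c_i\colon X_i\to C$ of a directed diagram with connecting maps $c_{ij}$ is a colimit iff $\bigcup_i c_i[X_i]$ is large and
\[
d(c_ix,c_iy)=\inf_{j\geq i}d(c_{ij}x,c_{ij}y)\qquad(x,y\in X_i).
\]
Hence finite powers preserve directed colimits, and each space is the directed colimit of its finite subspaces.
\end{enumerate}
\end{remark}

\begin{notation}\label{N:ops}
For a monad $T$, let $\Sigma^T$ be the signature with $\Sigma^T_n=|Tn|$. Each $T$-algebra $\alpha\colon TA\to A$ has the operations
\[
\sigma_A(a)=\alpha\cdot Ta(\sigma)\qquad(\sigma\in Tn,\ a\colon n\to A).
\]
They are nonexpanding because $T$ is enriched, and homomorphisms preserve them. A subspace $m\colon R\hookrightarrow A$ is a \emph{subalgebra} if $\alpha\cdot Tm$ factorizes through $m$.
\end{notation}

\begin{definition}
A \emph{class of contexts} is a class $\A$ of finite spaces containing the singleton and closed under isomorphisms and finite coproducts. A morphism $e\colon A\to B$ is \emph{$\A$-split} if every morphism $M\to B$ with $M\in\A$ factorizes through it. (In particular, $e$ is surjective.)
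\end{definition}

\begin{definition}\label{D:cong}
\leavevmode
\begin{enumerate}
\item A \emph{congruence} on a $T$-algebra $A$ is a pseudometric $p\leq d_A$ such that
\[
R_\eps=\{(x,y)\mid p(x,y)\leq\eps\}
\]
is a subalgebra of $A\times A$ for every real $\eps\geq0$. (These sets are closed since $p\leq d_A$.) It is \emph{$\A$-split} if $q\colon A\to A/p$ is.
\item The functor $U^T$ \emph{creates the quotient} by $p$ if $A/p$ has a $T$-algebra structure with two properties: $q$ is a homomorphism, and a morphism $g$ from $A/p$ to a $T$-algebra is a homomorphism whenever $g\cdot q$ is.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:cover}
If $U^T$ creates quotients by all congruences, then $T$ preserves covers.
\end{lemma}

\begin{proof}
The kernel of a homomorphism $h\colon(A,\alpha)\to(B,\beta)$ is a congruence. Indeed, the projections $l,r\colon R_\eps\to A$ fulfil
\[
d(h\cdot\alpha\cdot Tl,\,h\cdot\alpha\cdot Tr)=d(\beta\cdot T(hl),\,\beta\cdot T(hr))\leq d(hl,hr)\leq\eps .
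\]
Given a cover $e\colon X\to Y$, let $p$ be the kernel of $Te$. Then $Te=m\cdot q$ for an isometric homomorphism $m\colon TX/p\to TY$. The image of $m$ is a subspace containing $\eta_Y[e[X]]$, so it contains $\eta_Y[Y]$. Write $\eta_Y=m\cdot\eta'$ and extend $\eta'$ to a homomorphism $g\colon TY\to TX/p$. Then $m\cdot g=\id$. Thus $m$ is surjective and $Te$ is a cover.
\end{proof}

\begin{construction}\label{C:p}
Let $T$ be a monad and $M$ a finite space. In the free algebra $A=T|M|$ we consider two kinds of steps:
\begin{enumerate}
\item an \emph{inner step} leads from any $s$ to any $t$, and has length $d_A(s,t)$;
\item a \emph{substitution step} leads from $Tf(\sigma)$ to $Tg(\sigma)$, where $\sigma\in Tn$ and $f,g\colon n\to|M|$, and has length $\max_{i<n}d_M(fi,gi)$.
\end{enumerate}
Empty maxima are $0$. A step of length $0$ has equal endpoints, and we omit such steps from paths. Let $p^1_M(s,t)$ be the infimum of the total lengths of finite paths of steps from $s$ to $t$. Let $p^{k+1}_M$ be the largest pseudometric with
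\[
p^{k+1}_M(\sigma_A(a),\sigma_A(b))\leq\max_{i<n}p^k_M(a_i,b_i)
\qquad(\sigma\in Tn,\ a,b\in A^n).
\]
The choice $\sigma=\eta_1(0)$ shows that $p^{k+1}_M\leq p^k_M$. Therefore
\[
p^\omega_M=\inf_k p^k_M
\]
is a pseudometric, and all $\sigma_A$ are nonexpanding for it. Since $T$ is enriched and $Ti_M$ is a homomorphism, induction on $k$ gives
\begin{equation}\label{E:le}
d_{Ti_M}\leq p^\omega_M .
\end{equation}
We write $TM=T|M|/p$ to express that $Ti_M$ is a cover with kernel $p$.
\end{construction}

A monad $T$ is \emph{strongly finitary} if its endofunctor is the enriched left Kan extension of its restriction to finite sets. The next lemma is a variant of a criterion from \cite{adv22}.

\begin{lemma}\label{L:sf}
A monad $T$ is strongly finitary iff it is finitary and $TM=T|M|/p^1_M$ for all finite spaces $M$.
\end{lemma}

\begin{proof}
The Kan extension is $SX=\int^n X^n\otimes Tn$, where $\otimes$ is the product with the sum metric. This functor is finitary. Hence the counit $S\to T$ is invertible iff $T$ is finitary and the counit is invertible at finite spaces $M$.

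In $\Set$, the maps $(f,\sigma)\mapsto Tf(\sigma)$ exhibit $T|M|$ as the coend of the sets $|M|^n\times|Tn|$. A map $h$ from $T|M|$ to a space is nonexpanding on every $M^n\otimes Tn$ iff it is so in $f$ and in $\sigma$ separately. This means that $h$ expands no step, i.e.\ $d_h\leq p^1_M$. Thus $SM\cong T|M|/p^1_M$, and the counit is induced by $Ti_M$.
\end{proof}

\section{Varieties and $\omega$-Varieties}

In this section $\Sigma$ is a finitary signature and $\A$ is a class of contexts. We first derive properties of free-algebra monads, and then show that they are sufficient.

\begin{definition}
\leavevmode
\begin{enumerate}
\item A \emph{$\Sigma$-algebra} is a space $A$ with morphisms $\sigma_A\colon A^n\to A$ for $\sigma\in\Sigma_n$. Homomorphisms are nonexpanding, and subalgebras are subspaces closed under the operations. For $f\colon X\to A$, let $f^\sharp$ be the evaluation map on the set $T_\Sigma|X|$ of terms.
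\item An \emph{$\A$-equation} $M\vdash s=_\eps t$ consists of $M\in\A$, terms $s,t\in T_\Sigma|M|$ and a real $\eps\geq0$. It holds in $A$ if $d(f^\sharp s,f^\sharp t)\leq\eps$ for all morphisms $f\colon M\to A$. A discrete $M$ is omitted.
\item An \emph{$\A$-variety} is the category of all $\Sigma$-algebras satisfying a set of $\A$-equations. Finite discrete spaces yield the \emph{varieties}, and all finite spaces yield the \emph{$\omega$-varieties}.
\end{enumerate}
\end{definition}

\begin{remark}\label{R:dense}
We have $d(f^\sharp s,g^\sharp s)\leq d(f,g)$ for every term $s$. Consequently, an equation with a discrete context holds in $A$ as soon as it holds for all interpretations in a large subset of $A$.
\end{remark}

\begin{construction}\label{C:free}
Let $\C$ be a class of $\Sigma$-algebras closed under isomorphisms, products and subalgebras. For a space $X$ define a pseudometric on $T_\Sigma|X|$ by
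\[
\rho_X(s,t)=\sup\{d(f^\sharp s,f^\sharp t)\mid A\in\C,\ f\colon X\to A\}.
\]
The operations are nonexpanding for $\rho_X$, so $T_\C X=T_\Sigma|X|/\rho_X$ is a $\Sigma$-algebra. A set of pairs $(A,f)$ suffices to compute all these suprema. Hence $T_\C X$ embeds isometrically in a product of members of $\C$, and lies in $\C$. By Remark~\ref{R:basic}(1) it is free on $X$ in $\C$. We denote the resulting monad by $T_\C$.
\end{construction}

\begin{proposition}\label{P:birk}
A class of $\Sigma$-algebras in $\K$ is an $\A$-variety iff it is closed under products, subalgebras and images of $\A$-split homomorphisms.
\end{proposition}

\begin{proof}
These constructions clearly preserve $\A$-equations. Conversely, let $\C$ be closed under them, and let $B$ satisfy all $\A$-equations valid in $\C$. (Up to renaming, those form a set.) We prove $B\in\C$.

Let $X$ be the coproduct of the domains of all morphisms $M\to B$, with $M$ ranging over representatives of $\A$. The induced morphism $e\colon X\to B$ is $\A$-split. Take terms $s,t$ over $|X|$ with $\eps=\rho_X(s,t)<\infty$. Their variables lie in a finite subcoproduct $M\in\A$, which we choose nonempty unless $X$ is empty. Then $M$ is a retract of $X$, so every morphism on $M$ extends to $X$. Therefore $\C$ satisfies $M\vdash s=_\eps t$, and so does $B$.

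This proves $d_{e^\sharp}\leq\rho_X$. Thus $e$ extends to a homomorphism $T_\C X\to B$, which is $\A$-split because $e$ is.
\end{proof}

\begin{corollary}
Varieties of complete quantitative algebras are precisely the classes closed under products, closed subalgebras and surjective homomorphic images. By Remark~\ref{R:dense}, ``surjective'' can be replaced by ``dense''.
\end{corollary}

\begin{proposition}\label{P:beck}
For every $\A$-variety $\V$, the monad $T=T_\V$ is enriched and preserves covers, and the comparison functor $\V\to\K^T$ is an isomorphism. The congruences on $A\in\V$ are the pseudometrics $p\leq d_A$ for which all operations of $\Sigma$ are nonexpanding.
\end{proposition}

\begin{proof}
Values of terms form a large subset of $TX$. Together with the inequality of Remark~\ref{R:dense}, this gives enrichment and preservation of covers.

Given a $T$-algebra $(A,\alpha)$, put $\sigma_A=\alpha\cdot\sigma_{TA}\cdot\eta_A^n$ for $\sigma\in\Sigma_n$. Since $T\alpha$ and $\mu_A$ are $\Sigma$-homomorphisms,
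\[
\sigma_A\cdot\alpha^n
=\alpha\cdot T\alpha\cdot\sigma_{TTA}\cdot\eta_{TA}^n
=\alpha\cdot\mu_A\cdot\sigma_{TTA}\cdot\eta_{TA}^n
=\alpha\cdot\sigma_{TA}.
\]
So $\alpha$ is a $\Sigma$-homomorphism split by $\eta_A$. Hence $A\in\V$, and $\alpha$ is the homomorphism extending $\id_A$. The formula for $\sigma_A$ recovers the operations of any algebra of $\V$, and it shows that morphisms of $\K^T$ preserve them. We have thus inverted the comparison functor.

It follows that the two concepts of subalgebra agree. Finally, all $R_\eps$ are closed under an operation iff it is nonexpanding for $p$.
\end{proof}

\begin{proposition}\label{P:nec}
For every $\A$-variety $\V$, the monad $T=T_\V$ preserves directed colimits of split monomorphisms, and $U^T$ creates quotients by $\A$-split congruences. If $\V$ is a variety, then $T$ is finitary and $U^T$ creates quotients by all congruences.
\end{proposition}

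\begin{proof}
\leavevmode
\begin{enumerate}
\item For a congruence $p$ on $A\in\V$, the operations of $A$ induce operations on $A/p$ making $q$ a homomorphism. This algebra lies in $\V$ if $q$ is $\A$-split, and also if $\V$ is a variety (Remark~\ref{R:dense}). The second requirement of Definition~\ref{D:cong}(2) holds since all $q^n$ are covers.

\item Let $X$ be the colimit of a directed diagram $(X_i)$, and $C$ the colimit of $(TX_i)$ in $\K$. Finite powers preserve this colimit, so $C$ is also the colimit in the category of $\Sigma$-algebras. Homomorphisms from $C$ to $A\in\V$ thus correspond to morphisms $X\to A$. Hence $T$ preserves the colimit provided that $C\in\V$.

If $\V$ is a variety, this follows from Remark~\ref{R:dense}: the union of the images of the $TX_i$ is large, and each finite tuple in it comes from one $TX_i$.

\item Now let the connecting maps of $(X_i)$ be split monomorphisms. Then those of $(TX_i)$ are split by homomorphisms. In particular they are isometric, and we regard the $TX_i$ as subalgebras of $C$.

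Let $f\colon M\to C$ with $M$ finite. By directedness there is a chain $i_0\leq i_1\leq\cdots$ such that $f[M]$ lies in the smallest subspace $C'$ containing all $A_n=TX_{i_n}$. This subspace is a subalgebra. Choose homomorphic retractions $A_{n+1}\to A_n$. For fixed $n$, their composites $A_m\to A_n$ ($m\geq n$) extend one another. They yield a homomorphism $r_n\colon C'\to A_n$ which is the identity on $A_n$. The homomorphism
\[
\langle r_n\rangle\colon C'\to\prod_n A_n
\]
is isometric on $\bigcup_nA_n$, hence on $C'$. Thus $C'\in\V$, and $f$ satisfies all equations of $\V$ with context $M$. This proves $C\in\V$.\qedhere
\end{enumerate}
\end{proof}

\begin{theorem}\label{T:main}
A monad $T$ on $\Met$ or $\CMet$ is isomorphic to the monad of an $\A$-variety iff
\begin{enumerate}[label=\textup{(\roman*)}]
\item $T$ preserves covers and directed colimits of split monomorphisms, and
\item $U^T$ creates quotients by $\A$-split congruences.
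\end{enumerate}
\end{theorem}

\begin{proof}
Necessity is contained in Propositions~\ref{P:beck} and~\ref{P:nec}. Assume (i) and (ii).
\begin{enumerate}
\item For each space $X$, the elements $Ta(\sigma)$ with $\sigma\in Tn$ and $a\colon n\to X$ form a large subset of $TX$. For $X=\emptyset$ take $n=0$. Otherwise $|X|$ is the directed colimit of its nonempty finite subsets, and the inclusions split. So the claim holds for $|X|$, and we apply the cover $Ti_X$.

\item Notation~\ref{N:ops} defines a functor from $\K^T$ to $\Sigma^T$-algebras. If a morphism $h$ between $T$-algebras $(A,\alpha)$ and $(B,\beta)$ preserves all operations, then $h\cdot\alpha$ and $\beta\cdot Th$ agree on the large set of (1). So they are equal, and the functor is full. The case $h=\id$ shows that it is injective on objects. Thus $\K^T$ is isomorphic over $\K$ to a full subcategory $\C$ of $\Sigma^T$-algebras.

\item The class $\C$ is closed under products since $U^T$ creates them. Let a subspace $m\colon R\hookrightarrow A$ of a $T$-algebra be closed under the operations. Then $\alpha\cdot Tm$ maps the large subset of $TR$ from (1) into $R$. Hence it maps all of $TR$ into $R$. So $R$ is a subalgebra in $\K^T$, and $R\in\C$.

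\item Let $e\colon A\to B$ be an $\A$-split $\Sigma^T$-homomorphism with $A\in\C$. For its kernel $p$, each $R_\eps$ is closed under the operations. By (3), $p$ is a congruence, and $e$ is its quotient map up to isomorphism. By (ii), $B$ has a $T$-algebra structure making $e$ a homomorphism. Its operations are the given ones because $e$ is surjective. Thus $B\in\C$.
\end{enumerate}
By Proposition~\ref{P:birk}, $\C$ is an $\A$-variety, and by (2) we have $T\cong T_\C$.
\end{proof}

\begin{theorem}\label{T:var}
For a monad $T$ on $\Met$ or $\CMet$ the following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $T$ is isomorphic to the monad of a variety.
\item $T$ is finitary, and $U^T$ creates quotients by all congruences.
\item $T$ is finitary, and $TM=T|M|/p^\omega_M$ for all finite spaces $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{P:nec} gives (a)$\Rightarrow$(b). Lemma~\ref{L:cover} and Theorem~\ref{T:main} give the converse.

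(a)$\Rightarrow$(c). Let $T=T_\V$. We know that $T$ is finitary and $Ti_M$ is a cover. Every operation of $\V$ is among those of Notation~\ref{N:ops}. Hence $p^\omega_M$ is a congruence, and $B=T|M|/p^\omega_M$ lies in $\V$. The substitution steps with $\sigma=\eta_1(0)$ show that $q\cdot\eta_{|M|}$ is nonexpanding as a map $M\to B$. Its homomorphic extension $h\colon TM\to B$ fulfils $h\cdot Ti_M=q$. Thus $p^\omega_M\leq d_{Ti_M}$, and \eqref{E:le} gives equality.

(c)$\Rightarrow$(a). Let $\V$ be the variety of $\Sigma^T$-algebras presented by all equations with discrete contexts that hold in all $T$-algebras. Put $S=T_\V$. The functor $\K^T\to\V$ induces a monad morphism $\phi\colon S\to T$, whose component $\phi_X$ is the $\Sigma^T$-homomorphism extending $\eta_X$.

For finite $n$ the map $\phi_n$ is surjective, since $\sigma=\sigma_{Tn}(\eta_n)$ for $\sigma\in Tn$. It is also isometric. Indeed, suppose terms $s,t$ over $n$ have values of distance $\eps<\infty$ in $Tn$. By freeness, all $T$-algebras satisfy $s=_\eps t$, and hence so does $Sn$.

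Construction~\ref{C:p} uses only the spaces $Tn$, their units, and the Kleisli extensions of maps $n\to Tm$. Therefore $\phi_{|M|}$ identifies the pseudometrics $p^\omega_M$ of $S$ and $T$. Both monads satisfy (c), and $\phi_M\cdot Si_M=Ti_M\cdot\phi_{|M|}$. So $\phi_M$ is invertible for finite $M$. As both monads are finitary, $\phi$ is invertible.
\end{proof}

\begin{corollary}
The category of $\A$-varieties and functors over $\K$ is dually equivalent to the category of monads satisfying (i) and (ii) of Theorem~\ref{T:main}.
\end{corollary}

Indeed, monad morphisms $S\to T$ correspond bijectively to functors $\K^T\to\K^S$ over $\K$ \cite[Section~3.6]{bw}, and Proposition~\ref{P:beck} applies.

\section{Monads with the Same Endofunctor}

We now show that no condition on the endofunctor alone can replace the conditions of the last section.

\begin{notation}
Let $D=\{a,b\}$ be the space with $d(a,b)=1$. If an endofunctor $F$ has free algebras, $F^*$ denotes their monad. By \cite{barr}, $\K^{F^*}$ is isomorphic over $\K$ to the category of $F$-algebras. If $F$ preserves coproducts, then $F^*=\coprod_{n<\omega}F^n$.
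\end{notation}

\begin{theorem}\label{T:no1}
On $\Met$, and on $\CMet$, there are two monads with isomorphic endofunctors of which exactly one is the monad of a variety.
\end{theorem}

\begin{proof}
Put
\[
FX=D+X+X^2\qquad\text{and}\qquad F'X=FX+D\times X .
\]
\begin{enumerate}
\item The $F$-algebras form a variety: they have a unary operation, a binary operation, and two constants satisfying $a=_1b$. An $F'$-algebra has, in addition, unary operations $u_a,u_b$ with
\begin{equation}\label{E:max}
d(u_ax,u_by)\leq\max\{1,d(x,y)\}.
\end{equation}
This is expressed by equations with two-point contexts, so the $F'$-algebras form an $\omega$-variety.

\item In both cases the free algebra on $X$ consists of terms. The \emph{shape} of a term is obtained by erasing its labels from $D$ and $X$, including the indices of $u_a,u_b$. Terms of different shapes have distance $\infty$. For equal shapes, the distance is the maximum of the distances of corresponding labels. (The universal property follows by induction on shapes.)

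Thus each of $F^*$, $F'^*$ is a coproduct of functors $D^k\times(-)^n$, one for each shape. Every term has a leaf, so $(k,n)\neq(0,0)$. Each other pair occurs thanks to the binary operation, and it occurs infinitely often thanks to the unary one. There are only countably many shapes. Hence both endofunctors are isomorphic to
\[
\coprod_{(k,n)\neq(0,0)}\ \coprod_{\omega}\ D^k\times(-)^n .
\]

\item Let $A=D\times\{0,1\}$ with $\{0,1\}$ discrete. It is an $F'$-algebra with $u_c(c',i)=(c,i)$, both constants equal to $(a,0)$, the identity, and the first projection. By Proposition~\ref{P:beck},
\[
p((c,i),(c',j))=d(c,c')+|i-j|
\]
is a congruence. For $x=(a,0)$ and $y=(a,1)$ we have $p(x,y)=1$ and $p(u_ax,u_by)=2$. So the operations induced on $A/p$ violate \eqref{E:max}. By Theorem~\ref{T:var}, $F'^*$ is not the monad of any variety.\qedhere
\end{enumerate}
\end{proof}

\begin{construction}\label{C:GH}
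Put $\varphi(r)=0$ for $r\leq1$ and $\varphi(r)=r$ for $r>1$. For a space $X$ define pseudometrics below $d_X$ by
\[
g_X(x,y)=\inf\sum_i\varphi(d(x_i,x_{i+1})),\qquad
h_X(x,y)=\inf\max_i d(x_i,x_{i+1}).
\]
The infima range over finite sequences $x=x_0,\dots,x_n=y$. Morphisms expand neither of them. We obtain enriched, coproduct-preserving endofunctors
\[
GX=X/g_X,\qquad HX=X/h_X,\qquad L=G\cdot H .
\]
For an ultrametric space $Y$, the function $\varphi\cdot d_Y$ is a pseudometric, so it equals $g_Y$. Since $HX$ is ultrametric, we conclude that
\[
LX\cong X/(\varphi\cdot h_X).
\]
All nonzero values of $\varphi\cdot h_X$ exceed $1$. Hence the natural map $X\to LX$ is surjective, even in $\CMet$.
\end{construction}

\begin{theorem}\label{T:no2}
On $\Met$, and on $\CMet$, there are two monads with isomorphic endofunctors of which exactly one is the monad of an $\omega$-variety.
\end{theorem}

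\begin{proof}
Put $F=\Id+G+H$ and $F'=F+L$.
\begin{enumerate}
\item A $G$-algebra is a space $A$ with a unary operation $\sigma$ such that $d(\sigma x,\sigma y)\leq g_A(x,y)$. Now $g_A(x,y)$ is the infimum of $g_M(x,y)$ over the finite subspaces $M$ containing $x,y$. So $G$-algebras are presented by the equations $M\vdash\sigma x=_\eps\sigma y$ with $M$ finite and $\eps=g_M(x,y)<\infty$. The same applies to $H$. Thus $F^*$ is the monad of an $\omega$-variety.

\item The functor $F^*$ is the coproduct of all words in $\Id,G,H$, read as composites. For $F'^*$ the letter $L$ is also allowed. Delete $\Id$ and replace $L$ by $GH$. In both cases each word in $G,H$ then occurs exactly $\aleph_0$ times. Hence the endofunctors are isomorphic.

\item Let $B=\{x,y,z_1,z_2,\dots\}+D$, where
\[
d(x,z_n)=d(y,z_n)=1+1/n
\]
and all other nonzero distances in the first summand are $2$. This is a complete metric space. It is the union of the subspaces $B_n=\{x,y,z_1,\dots,z_n\}+D$ for $n\geq1$.

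Define $\lambda(x)=a$, and $\lambda(v)=b$ for $v\neq x$. For $v\neq x$ in $B_n$ we have $h_{B_n}(x,v)\geq1+1/n$. Therefore $\lambda$ defines a morphism $LB_n\to B_n$. With the remaining operations constantly $b$, the $B_n$ form a chain of $F'$-algebras and homomorphisms.

Suppose that the $F'$-algebras were isomorphic over $\K$ to an $\omega$-variety. Its operations and equations involve only finitely many elements at a time. So the union $B$ would carry an algebra structure making all inclusions homomorphisms. But $h_B(x,y)=1$, so $x$ and $y$ are merged in $LB$, whereas $\lambda(x)\neq\lambda(y)$. By Proposition~\ref{P:beck}, $F'^*$ is not the monad of any $\omega$-variety.\qedhere
\end{enumerate}
\end{proof}

\begin{corollary}\label{C:adamek}
The enriched monad $L^*$ on $\Met$ or $\CMet$ preserves surjections, covers and directed colimits of split monomorphisms, but it is not the monad of an $\omega$-variety.
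\end{corollary}

Indeed, each $L^n$ is a summand of the functor $F^*$ in the last proof, and thus inherits (i) of Theorem~\ref{T:main}. It preserves surjections because $X\to LX$ is surjective. Step (3) applies verbatim to $L$-algebras.

\section{Varieties with Strongly Finitary Monads}

We return to strong finitarity, and ask when it is compatible with adding operations.

\begin{notation}
\leavevmode
\begin{enumerate}
\item For a variety $\V$ and a finitary signature $\Gamma$, the variety $\V[\Gamma]$ is obtained by adding $\Gamma$ disjointly to the signature, with no new equations. We write $\V[*]$ if $\Gamma$ is a single binary symbol $*$.
\item Let $E$ be a set of ordinary equations $s=_0t$, and let $0<\delta\leq\infty$. The variety $\V(E,\delta)$ is presented by $E$ and, if $\delta$ is finite, by $x=_\delta y$. We denote by $F_E\colon\Set\to\Set$ the classical free-algebra functor of $E$. The free algebra of $\V(E,\delta)$ on a set $N$ is $F_EN$ with all nonzero distances equal to $\delta$: this algebra lies in $\V(E,\delta)$, and every map from it to a member of $\V(E,\delta)$ is nonexpanding.
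\item For a map $f$ put $\ker f=\{(x,y)\mid fx=fy\}$. A set functor $F$ \emph{weakly preserves kernel pairs} if the canonical map $F(\ker f)\to\ker Ff$ is surjective for every $f$.
\end{enumerate}
\end{notation}

\begin{lemma}\label{L:suff}
If $F=F_E$ weakly preserves kernel pairs, then the monad of $\V(E,\delta)$ is strongly finitary.
\end{lemma}

\begin{proof}
Let $M$ be finite. For $s,t\in F|M|$ let $\ell(s,t)$ be the least length of a single substitution step from $s$ to $t$, or $\infty$ if there is none. This function is symmetric and vanishes on the diagonal. All operations are nonexpanding for it, since steps in the arguments combine to one step on the disjoint union of their sets of variables.

To prove the triangle inequality, consider two steps
\[
s=Ff(\sigma),\qquad Fg(\sigma)=t=Fg'(\tau),\qquad Ff'(\tau)=v,
\]
where $\sigma\in Fm$ and $\tau\in Fn$. Add to $m$ and to $n$ a copy of $|M|$ on which all four maps are the identity. This makes $g,g'$ surjective without changing the lengths. Put $k=[g,g']\colon m+n\to|M|$. Choose retractions $r\colon m+n\to m$ and $r'\colon m+n\to n$ with $gr=k=g'r'$.

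The map $Fk$ merges $\sigma$ and $\tau$, regarded as elements of $F(m+n)$. So there is $w\in F(\ker k)$ with $F\pi_1(w)=\sigma$ and $F\pi_2(w)=\tau$. Then
\[
s=F(fr\pi_1)(w)\qquad\text{and}\qquad v=F(f'r'\pi_2)(w).
\]
Since $gr\pi_1=g'r'\pi_2$, the length of this step is at most the sum of the two given lengths.

Consequently $p^1_M=\min\{\ell,\delta\}$, and all operations are nonexpanding for it. Hence $p^\omega_M=p^1_M$, and we apply Theorem~\ref{T:var} and Lemma~\ref{L:sf}.
\end{proof}

\begin{lemma}\label{L:ext}
If $F_E$ weakly preserves kernel pairs, then so does the free-algebra functor of $E$ in the signature enlarged by $\Gamma$.
\end{lemma}

\begin{proof}
Let $P=\coprod_n\Gamma_n\times(-)^n$. The functor in question carries the coproduct of the monads $F_E$ and $P^*$. By \cite{hpp} it is $F_E\cdot(PF_E)^*$. Here $(PF_E)^*$ is the colimit of the chain $Z_0=\Id$, $Z_{n+1}=\Id+PF_EZ_n$.

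Set functors weakly preserving kernel pairs are closed under finite products, coproducts and directed colimits, because these constructions commute with $\ker$ and preserve surjections. They are also closed under composition: set functors preserve surjections, so both maps in $F'F(\ker f)\to F'(\ker Ff)\to\ker F'Ff$ are surjective.
\end{proof}

\begin{theorem}\label{T:sf}
Let $\V$ be a variety over $\Met$ or $\CMet$ containing an algebra with at least two elements. The following are equivalent:
\begin{enumerate}[label=\textup{(\alph*)}]
\item The monad of $\V[\Gamma]$ is strongly finitary for every $\Gamma$.
\item The monad of $\V[*]$ is strongly finitary.
\item $\V=\V(E,\delta)$ for some $E$ and $\delta$ such that $F_E$ weakly preserves kernel pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
The two lemmas give (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. Assume (b), and let $T$ be the monad of $\V[*]$. By Lemma~\ref{L:sf}, distances of terms in $TM$ are given by $p^1_M$.

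Let $\delta>0$ be the supremum of all distances in algebras of $\V$. For terms $s,t$ of $\V$ over a finite set $N$, let $r(s,t)\leq\delta$ be the supremum of the distances of their values in algebras of $\V$. In each such algebra we can interpret $*$ as either projection. Thus, for new variables $c,c'$, the free algebra of $\V[*]$ on the set $N+\{c,c'\}$ fulfils
\begin{equation}\label{E:proj}
d(s*c,\,t*c)=r(s,t)\qquad\text{and}\qquad d(s*c,\,t*c')=\delta .
\end{equation}
\begin{enumerate}
\item Suppose that $r=r(s,t)$ fulfils $0<r<\delta$. Let $M=N+\{c,c'\}$ with $N$ discrete and $d(c,c')=r$. In $TM$ the elements $s*c$ and $t*c'$ have distance at most $r$.

Consider a path of finite length between them in $T|M|$. If all its steps are inner, its length is at least $\delta$ by \eqref{E:proj}. Otherwise it contains a substitution step, necessarily of length $r$. Substitute $c$ for $c'$ along the whole path. This merges the endpoints of all substitution steps and expands no inner step. By \eqref{E:proj} the inner steps have total length at least $r$. Hence
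\[
p^1_M(s*c,\,t*c')\geq\min\{\delta,2r\}>r,
\]
a contradiction.

So $r(s,t)$ is always $0$ or $\delta$. Let $E$ consist of the ordinary equations valid in $\V$. Every equation valid in $\V$ then follows from $E$ or from the bound $\delta$ on the diameter. Thus $\V=\V(E,\delta)$.

\item Write $F=F_E$, and let $F'$ be the classical free-algebra functor with $*$ added. Given $f\colon X\to Y$ and $(s,t)\in\ker Ff$, we look for a preimage in $F(\ker f)$. For $s=t$ use the diagonal. If $s\neq t$, then $X\neq\emptyset$, since a nonempty initial algebra is a retract of every free algebra.

Regard $s,t$ as terms over a finite nonempty set $N\subseteq X$. Let $k\colon N\to N$ choose representatives of the classes of $\ker f$ on $N$. Since $k$ factorizes through the restriction of $f$, we have $Fk(s)=Fk(t)$.

Choose a real $\gamma>0$ with $3\gamma\leq\delta$. Let $M=N+\{c,c'\}$ have the following nonzero finite distances: $d(c,c')=2\gamma$, and $d(x,y)=\gamma$ for distinct $x,y\in N$ with $fx=fy$. In $TM$ both $s$ and $t$ lie within $\gamma$ of $Fk(s)$. Hence $s*c$ and $t*c'$ have distance at most $2\gamma$, and there is a path of length less than $3\gamma$ between them.

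This path has no inner steps, as these have length $\delta$. If all its steps had length $\gamma$, then $F'(k+\id)$ would merge its endpoints, contrary to the second equality of \eqref{E:proj}. So it has a step of length $2\gamma$, and therefore no other step:
\[
s*c=F'g(\sigma),\qquad t*c'=F'g'(\sigma),
\]
where $\sigma\in F'n$ and $g,g'\colon n\to M$ have finite distance.

Let $\sigma_0\in Fn$ arise from $\sigma$ by interpreting $*$ as the first projection. Let $j\colon|M|\to N$ be a retraction with $jc=jc'$. Then $s=F(jg)(\sigma_0)$ and $t=F(jg')(\sigma_0)$, and $\langle jg,jg'\rangle$ has values in $\ker f$. Thus $F\langle jg,jg'\rangle(\sigma_0)$ is the desired preimage.\qedhere
\end{enumerate}
\end{proof}

\begin{examples}
\leavevmode
\begin{enumerate}
\item The functor $F_E$ weakly preserves kernel pairs for every Mal'cev variety \cite[Theorem~8]{gumm} and for lattices \cite{gf}. Hence quantitative groups, rings, modules, Boolean algebras and lattices have strongly finitary monads, also with arbitrary free operations added.
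\item The variety given by two constants $a=_1b$ and one binary operation does not have a strongly finitary monad. Here $\delta=\infty$ and $r(a,b)=1$.
\item Let $E$ be the single equation $\sigma(x,x)=\tau(x,x)$. The terms $\sigma(x,y)$ and $\tau(x,y)$ are merged by identifying $x$ with $y$. Each of them is alone in its $E$-class, and renaming variables preserves the head symbol. So this pair has no preimage in $F_E(\{x,y\}^2)$. Thus three binary operations $\sigma,\tau,*$ subject to one ordinary equation yield a monad that is not strongly finitary.
\end{enumerate}
\end{examples}

\section{Conclusion and Open Problems}

Over $\Met$ and $\CMet$, the monads of varieties and of $\omega$-varieties are characterized by preservation properties of the endofunctor together with creation of quotients by the forgetful functor. For varieties, creation of quotients can be replaced by a formula for the free algebras on finite spaces. The endofunctor alone never suffices to characterize either class, but one can still ask which endofunctors occur.

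\begin{openproblem}
Which endofunctors of $\Met$ or $\CMet$ carry at least one monad of a variety?
\end{openproblem}

By Lemma~\ref{L:sf} and Theorem~\ref{T:var}, the monad of a variety is strongly finitary iff $p^1_M=p^2_M$ for all finite $M$. Theorem~\ref{T:sf} translates this into classical universal algebra whenever a free binary operation is present.

\begin{openproblem}
Is there a comparable syntactic description of all varieties with strongly finitary monads?
\end{openproblem}

\end{document}
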